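\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\B}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
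\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title[RB Poisson Lie groups and a nonlinear AKS theorem]{Rota-Baxter Poisson Lie groups,
descendent Poisson structures and a nonlinear Adler-Kostant-Symes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce Rota-Baxter Poisson Lie groups and prove that their infinitesimals are the
Rota-Baxter Lie bialgebras of Lang and Sheng, which answers a question of these authors.
Every Rota-Baxter Lie bialgebra gives a descendent Poisson structure on the corresponding
Poisson Lie group. We use it to prove an Adler-Kostant-Symes theorem for arbitrary Poisson
Lie groups: the Casimir functions commute for the descendent structure, and their flows are
given by a factorization in the dual group. On algebraic homogeneous spaces of the double,
these systems are superintegrable on every symplectic leaf. This covers the class functions
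on a complex simple Lie group with any Belavin-Drinfeld structure. Finally we show that, for a
complete complex Poisson Lie group, the Rota-Baxter operator on the Drinfeld double is
integrable if and only if its two halves are.
\end{abstract}

\keywords{Rota-Baxter Lie bialgebra, Poisson Lie group, factorization problem,
superintegrable system\\
\quad 2020 \emph{Mathematics Subject Classification.} 17B38, 17B62, 37J37, 53D17}

\maketitle

\tableofcontents

\section{Introduction}

A linear operator $R$ on a Lie algebra $\fa$ is a {\bf Rota-Baxter operator} (of weight $1$) if
\[
[Rx,Ry]=R[x,y]_R,\qquad\mbox{where}\quad [x,y]_R=[Rx,y]+[x,Ry]+[x,y].
\]
The main use of such operators in mathematical physics is the theorem of Adler, Kostant and
Symes \cite{Ad,Ko,Sy}, in the form given to it by Semenov-Tian-Shansky \cite{STS1}. The
Casimir functions on $\fa^*$ commute for the Lie-Poisson structure of the descendent bracket
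$[\cdot,\cdot]_R$, and their flows are obtained by factorizing one-parameter subgroups. When
$R$ comes from a factorizable Lie bialgebra, there is a multiplicative version, in which class
functions commute for the Sklyanin bracket \cite{STS2}. Guo, Lang and Sheng \cite{GLS}
encoded the factorization itself as a Rota-Baxter operator on a Lie group. The local and
global integration of these operators was studied in \cite{JSZ1,JSZ2}.

Lang and Sheng \cite{LS} identified factorizable Lie bialgebras with quadratic Rota-Baxter
Lie algebras and introduced Rota-Baxter Lie bialgebras. They left open how a Rota-Baxter
operator and a Poisson structure on a Lie group should be combined. They also observed that
the descendent of a Rota-Baxter Lie bialgebra is only a matched pair, and in general not a
Lie bialgebra. Our first aim is to solve their problem. We call a Rota-Baxter operator $\B$
on a Poisson Lie group $G$ compatible if the subgroup $\{(g\B(g),\B(g))\}$ is coisotropic in
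$\overline G\times G$, where $\overline G$ carries the opposite Poisson structure. This holds
exactly when the infinitesimal data form a Rota-Baxter Lie bialgebra.

Our second aim is to show what this structure does. Let $\Pi:G\to\wedge^2\g$ be the right
trivialization of the Poisson structure, and $B$ a Rota-Baxter operator on the Lie bialgebra
$(\g,\g^*)$. Then
\begin{equation}\label{eq:intro}
\Pi_B=(B\otimes\id+\id\otimes B+\id\otimes\id)\,\Pi
\end{equation}
is again the right trivialization of a Poisson structure. If $B$ integrates to $\B$, this
structure is Poisson homogeneous for $\overline G\times G$. We prove that the theorem of
Adler, Kostant and Symes holds for \eqref{eq:intro} on every Poisson Lie group. In the
algebraic setting we prove that the resulting systems are superintegrable on every symplectic
leaf, including the singular ones, with no assumption on $B$.

Several known constructions are special cases: the two theorems recalled above, and the
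coalgebra method of Ballesteros and Ragnisco \cite{BR}, which corresponds to Baxter's
summation operator. We also obtain a multiplicative Hamiltonian form of the QR flows. Brackets
of that kind go back to Li and Parmentier \cite{LP} and to Oevel and Ragnisco \cite{OR}. For
the standard Poisson structure on a simple Lie group, superintegrability of the class
functions is due to Reshetikhin \cite{Re}. Coisotropic subgroups were used to construct
integrable systems by Schrader \cite{Sc}, and Poisson homogeneous spaces attached to
reflections of Rota-Baxter Lie algebras appear in \cite{LS2}. Our proof of the Jacobi identity
for \eqref{eq:intro} uses the principle of \cite{LY,LM} that an $r$-matrix acting with
Lagrangian stabilizers gives a Poisson structure.

Our third result concerns the Drinfeld double, whose Lie algebra carries a Rota-Baxter
operator by \cite{LS}. For complete complex Poisson Lie groups, we show that this operator is
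integrable as soon as its restrictions to $\g$ and $\g^*$ are. The corresponding statement
for real groups remains open. We also do not address quantization, nor integrability in the
sense of Liouville.

The paper is organized as follows. Section \ref{sec:rbp} defines Rota-Baxter Poisson Lie
groups and establishes their Lie theory (Theorem \ref{thm:diff} and Corollary
\ref{cor:lie3}). Section \ref{sec:desc} constructs the descendent Poisson structure (Theorem
\ref{thm:desc} and Theorem \ref{thm:homog}). Section \ref{sec:aks} contains the nonlinear
Adler-Kostant-Symes theorem (Theorem \ref{thm:aks}) and the superintegrability theorem
(Theorem \ref{thm:super}). Section \ref{sec:double} treats the Drinfeld double (Theorem
\ref{thm:double}).

All Lie algebras are finite-dimensional over $\RR$ or $\CC$, and Lie groups are connected
unless stated otherwise. Over $\CC$, manifolds and maps are holomorphic. All Rota-Baxter
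operators have weight $1$; any other nonzero weight reduces to this one by rescaling.

\section{Rota-Baxter Poisson Lie groups}\label{sec:rbp}

In this section, we define Rota-Baxter Poisson Lie groups and relate them to Rota-Baxter Lie
bialgebras.

\subsection{Preliminaries on Rota-Baxter Lie bialgebras and Rota-Baxter Lie groups}

Let $(G,\pi)$ be a Poisson Lie group with Lie bialgebra $(\g,\g^*)$ and cobracket $\Delta$.
The right trivialization $\Pi(g)=\pi_g\,g^{-1}\in\wedge^2\g$ satisfies
\begin{equation}\label{eq:cocycle}
\Pi(gh)=\Pi(g)+\Ad_g\Pi(h),\qquad d_e\Pi=\Delta,\qquad
\Delta(x)(\xi,\eta)=\langle x,[\xi,\eta]\rangle .
\end{equation}
We write $\Pi^\sharp\xi=\Pi(\xi,\cdot)$, and use the same notation for other bivectors. The
Drinfeld double $\dd=\g\bowtie\g^*$ carries the invariant form
$S(x+\xi,y+\eta)=\xi(y)+\eta(x)$.

\begin{defi}{\rm(\cite{LS})}
A {\bf Rota-Baxter Lie bialgebra} $(\g,\g^*,B)$ is a Lie bialgebra with a Rota-Baxter
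operator $B$ on $\g$ such that $\widetilde B^*=-\id-B^*$ is a Rota-Baxter operator on $\g^*$.
\end{defi}

The second condition is equivalent to $B^*$ being a Rota-Baxter operator. We use the
following description.

\begin{thm}{\rm(\cite[Section 4]{LS})}\label{thm:LS}
If $(\g,\g^*,B)$ is a Rota-Baxter Lie bialgebra, then $\cB=B\oplus\widetilde B^*$ is a
Rota-Baxter operator on $\dd$ satisfying
\begin{equation}\label{eq:skew}
S(\cB X,Y)+S(X,\cB Y)+S(X,Y)=0,\qquad\forall X,Y\in\dd,
\end{equation}
and $(\dd,\dd^*,\cB)$ is a Rota-Baxter Lie bialgebra. Conversely, every Rota-Baxter operator
on $\dd$ that satisfies \eqref{eq:skew} and preserves $\g$ and $\g^*$ arises in this way.
\end{thm}

A linear map $R:\fa\to\fa$ is a Rota-Baxter operator if and only if
\[
\gr(R)=\{(x+Rx,Rx)\mid x\in\fa\}
\]
is a subalgebra of $\fa\oplus\fa$. A smooth map $\B:A\to A$ on a Lie group is a {\bf
Rota-Baxter operator} \cite{GLS} if $\B(g)\B(h)=\B(g\Ad_{\B(g)}h)$ for all $g,h\in A$.
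Equivalently,
\[
\Gr(\B)=\{(g\B(g),\B(g))\mid g\in A\}
\]
is a subgroup of $A\times A$. This subgroup is closed and connected, and its Lie algebra is
$\gr(\B_{*e})$. We say that $\B$ {\bf integrates} $\B_{*e}$. Define a polynomial function on
$GL(\fa)$ by
\[
\tau_R(\sigma)=\det(\id+R-\sigma R).
\]
The next lemma is a determinantal form of the integration criteria in \cite{JSZ1,JSZ2}.

\begin{lem}\label{lem:tau}
Let $R$ be a Rota-Baxter operator on $\fa$. Let $A$ and $H$ be the simply connected Lie
groups of $\fa$ and $\gr(R)$, and let $h\mapsto(h_+,h_-)$ be the natural homomorphism
$H\to A\times A$.
\begin{itemize}
\item[\rm(i)] There is a character $\chi$ of $H$ such that
$\tau_R(\Ad_{h_+gh_-^{-1}})=\chi(h)\,\tau_R(\Ad_g)$.
\item[\rm(ii)] The formula $\B(h_+h_-^{-1})=h_-$, for $h$ near $e$, defines a local
Rota-Baxter operator integrating $R$.
\item[\rm(iii)] $R$ integrates to a Rota-Baxter operator on $A$ if and only if
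$\tau_R(\Ad_g)\neq0$ for all $g\in A$. This operator is unique.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ act on $A$ by $h\cdot g=h_+gh_-^{-1}$, and identify $\gr(R)$ with $\fa$ as a vector
space. The right trivialized differential of the orbit map at $g$ is $m_g=\id+R-\Ad_gR$. We
have $m_{h\cdot g}\circ\Ad_h=\Ad_{h_+}\circ m_g$, which gives (i). Since $m_e=\id$, the orbit
map of $e$ is invertible near the identity, which gives (ii).

If every $m_g$ is invertible, then all orbits are open and the action is transitive. The
orbit map $H\to A$ is then a covering, hence a diffeomorphism, and the formula in (ii) is
global. Conversely, if $\B$ integrates $R$, then $\Gr(\B)$ is the image of $H$. This proves
uniqueness. It also shows that $H$ acts transitively, so that every $m_g$ is invertible.
\end{proof}

\subsection{Rota-Baxter Poisson Lie groups and Rota-Baxter Lie bialgebras}

Denote by $\overline G$ the Poisson Lie group $(G,-\pi)$.

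\begin{defi}
A {\bf Rota-Baxter Poisson Lie group} $(G,\pi,\B)$ is a Poisson Lie group with a Rota-Baxter
operator $\B$ such that $\Gr(\B)$ is a coisotropic submanifold of $\overline G\times G$.
\end{defi}

\begin{thm}\label{thm:diff}
Let $(G,\pi)$ be a Poisson Lie group, $\B$ a Rota-Baxter operator on $G$, and $B=\B_{*e}$.
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $(G,\pi,\B)$ is a Rota-Baxter Poisson Lie group;
\item[\rm(ii)] for all $g\in G$,
\[
(B\otimes B)\,\Pi\big(g\B(g)\big)=\big((\id+B)\otimes(\id+B)\big)\,\Pi\big(\B(g)\big);
\]
\item[\rm(iii)] $(\g,\g^*,B)$ is a Rota-Baxter Lie bialgebra.
\end{itemize}
\end{thm}

\begin{proof}
The map
\begin{equation}\label{eq:p}
p:\g\oplus\g\to\g,\qquad p(x,y)=(\id+B)y-Bx,
\end{equation}
is surjective with kernel $\gr(B)$. It therefore identifies $\g$ with the $\Gr(\B)$-module
$(\g\oplus\g)/\gr(B)$. Applying $\wedge^2p$ to the right trivialized Poisson tensor of
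$\overline G\times G$, we get
\begin{equation}\label{eq:c}
c(a,b)=\big((\id+B)\otimes(\id+B)\big)\Pi(b)-(B\otimes B)\Pi(a).
\end{equation}
The right trivialized tangent spaces of $\Gr(\B)$ all equal $\gr(B)$. So $\Gr(\B)$ is
coisotropic if and only if $c$ vanishes on it. This is the equivalence of (i) and (ii).

By \eqref{eq:cocycle}, the restriction of $c$ to $\Gr(\B)$ is a group $1$-cocycle with values
in the second exterior power of $(\g\oplus\g)/\gr(B)$. As $\Gr(\B)$ is connected, the cocycle
vanishes if and only if its derivative at the identity does. On $(x+Bx,Bx)$ this derivative
equals
\[
(B\otimes\id+\id\otimes B+\id\otimes\id)\Delta(Bx)-(B\otimes B)\Delta(x).
\]
Its value on $(\xi,\eta)$ is $\langle x,\,B^*[\xi,\eta]_{B^*}-[B^*\xi,B^*\eta]\rangle$. Hence
(ii) holds if and only if $B^*$ is a Rota-Baxter operator on $\g^*$.
\end{proof}

Morphisms of the two structures are the homomorphisms of Poisson Lie groups, respectively of
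Lie bialgebras, that intertwine the operators.

\begin{cor}\label{cor:lie3}
Differentiation is an equivalence from the category of simply connected Rota-Baxter Poisson
Lie groups to the category of those Rota-Baxter Lie bialgebras for which $\tau_B$ has no zero
on the adjoint group of $\g$.
\end{cor}

\begin{proof}
Simply connected Poisson Lie groups are equivalent to Lie bialgebras \cite{LW}. So the
statement on objects follows from Lemma \ref{lem:tau} and Theorem \ref{thm:diff}. A
homomorphism $\phi$ whose differential intertwines $B$ and $B'$ maps the connected group
$\Gr(\B)$ into $\Gr(\B')$. Therefore $\phi\circ\B=\B'\circ\phi$.
\end{proof}

The proof of Theorem \ref{thm:diff} also applies to local operators. So every Rota-Baxter Lie
bialgebra integrates locally.

\begin{ex}\label{ex:linear}
Let $G=\fk^*$ be the dual of a Lie algebra $\fk$, with addition and the Lie-Poisson
structure. The Rota-Baxter operators on $G$ are the linear maps $B$. Such a map is compatible
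with the Poisson structure if and only if $B^*$ is a Rota-Baxter operator on $\fk$.
\end{ex}

\begin{ex}
By \cite[Sections 4 and 5]{LS}, a factorizable Poisson Lie group has a Rota-Baxter operator
whose differential defines a Rota-Baxter Lie bialgebra. So it is a Rota-Baxter Poisson Lie
group.
\end{ex}

\begin{ex}\label{ex:iwasawa}
Let $G=KAN$ be a split real semisimple Lie group with its standard Poisson structure, given
by $r=\sum_{\alpha>0}e_\alpha\wedge f_\alpha$. Choose the root vectors so that the Cartan
involution $\theta$ sends $e_\alpha$ to $-f_\alpha$. The graph of the Rota-Baxter operator
$\B(kan)=(an)^{-1}$ of \cite{GLS} is $K\times AN$. Here $AN$ is a Poisson subgroup. Moreover
$(\theta\otimes\theta)r=-r$, so $\Delta(\fk)\subset\fk\wedge\g$ and $K$ is coisotropic. Hence
$(G,\pi,\B)$ is a Rota-Baxter Poisson Lie group.
\end{ex}

\begin{ex}\label{ex:baxter}
For any Poisson Lie group $G$, define $\B:G^n\to G^n$ by
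\[
\B(g_1,\dots,g_n)=(e,\;g_1,\;g_2g_1,\;\dots,\;g_{n-1}\cdots g_1).
\]
Its differential is Baxter's summation operator. Its graph
\[
\Gr(\B)=\{(a,b)\in\overline G^{\,n}\times G^n\mid b_1=e,\ b_{i+1}=a_i\ \mbox{for } i<n\}
\]
is a product of $\{e\}$, $\overline G$ and $n-1$ diagonals in $\overline G\times G$. It is a
coisotropic subgroup, so $G^n$ is a Rota-Baxter Poisson Lie group.
\end{ex}

\section{Descendent Poisson structures}\label{sec:desc}

In this section, we construct the nonlinear analogue of the descendent Lie algebra. We fix a
Rota-Baxter Lie bialgebra $(\g,\g^*,B)$, and we do not assume that $B$ is integrable.

\subsection{Dressing manifolds}

It is convenient to treat $G$ together with the other spaces on which the double acts in the
same way.

\begin{defi}
A {\bf dressing manifold} is a manifold $M$ with a Lie algebra anti-homomorphism $\rho$ from
$\dd$ to the vector fields on $M$, such that every $\rho_m:\dd\to T_mM$ is surjective and its
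kernel $\fl_m$ is Lagrangian for $S$.
\end{defi}

For example, let $D$ be a Lie group with Lie algebra $\dd$, and $K$ a closed, possibly
disconnected, subgroup with Lie algebra $\g^*$. Then $D/K$ is a dressing manifold. So is any
Poisson Lie group $G$ with Lie bialgebra $(\g,\g^*)$, with
\begin{equation}\label{eq:rhoG}
\rho_g(x+\xi)=\big(x-\Pi(g)^\sharp\xi\big)\,g,\qquad
\fl_g=\Ad_g\g^*=\{\xi+\Pi(g)^\sharp\xi\mid\xi\in\g^*\};
\end{equation}
see \cite{Dr,LW}. The restriction of this action to $\g^*$ is the infinitesimal dressing
action.

Define $\rho^*_m:T_m^*M\to\dd$ by $S(\rho_m^*\alpha,X)=\langle\alpha,\rho_m(X)\rangle$. It is
an isomorphism onto $\fl_m^\perp=\fl_m$, and it is equivariant for the local action of $D$.

\begin{thm}\label{thm:desc}
On any dressing manifold, the formula
\begin{equation}\label{eq:piB}
\pi_B(\alpha,\beta)=S(\cB\rho^*\alpha,\rho^*\beta)
\end{equation}
defines a Poisson structure. On $G$, its right trivialization is \eqref{eq:intro}. It
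vanishes at $e$, and its linearization there is the descendent Lie algebra
$(\g^*,[\cdot,\cdot]_{B^*})$.
\end{thm}

\begin{proof}
By \eqref{eq:skew}, the operator $R=\cB+\frac12\id$ is skew-symmetric. Identify $\dd^*$ with
$\dd$ by $S$, and define $r\in\wedge^2\dd$ by $r(X,Y)=S(RX,Y)$. Since $\fl_m$ is isotropic,
\eqref{eq:piB} says that $\pi_B=\rho(r)$. In particular $\pi_B$ is a bivector field, and
$[\pi_B,\pi_B]=\pm\rho([r,r])$.

The Rota-Baxter identity for $\cB$ reads
\[
[RX,RY]-R\big([RX,Y]+[X,RY]\big)=-\tfrac14[X,Y].
\]
Pairing it with $Z$, we obtain
\[
S([RX,RY],Z)+S([RY,RZ],X)+S([RZ,RX],Y)=-\tfrac14S([X,Y],Z).
\]
Up to a nonzero constant, the left hand side is $[r,r](X,Y,Z)$. The right hand side vanishes
for $X,Y,Z\in\fl_m$, because $\fl_m$ is an isotropic subalgebra. Hence $[\pi_B,\pi_B]=0$.

On $G$, let $\xi,\eta\in\g^*$ be the right trivializations of $\alpha,\beta$. By
\eqref{eq:rhoG}, we have $\rho^*\alpha=\xi+\Pi^\sharp\xi$. Thus
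\[
\pi_B(\alpha,\beta)=\langle B\Pi^\sharp\xi,\eta\rangle
-\langle\xi+B^*\xi,\Pi^\sharp\eta\rangle
=\Pi(\xi,B^*\eta)+\Pi(B^*\xi,\eta)+\Pi(\xi,\eta),
\]
which is \eqref{eq:intro}. The last assertion follows by differentiating at $e$.
\end{proof}

We call $\pi_B$ the {\bf descendent Poisson structure}. For $B=0$ it is $\pi$.

\subsection{Descendent Poisson structures and Poisson homogeneous spaces}

Let $\B$ be a Rota-Baxter operator on $G$. Every $(a,b)\in G\times G$ is uniquely a product
$h\cdot(k,k)$ with $h\in\Gr(\B)$ and $k\in G$. The second factor is given by
\[
k=q(a,b):=\B(ab^{-1})^{-1}b.
\]
So $q$ identifies $\Gr(\B)\backslash(G\times G)$ with $G$.

\begin{thm}\label{thm:homog}
The triple $(G,\pi,\B)$ is a Rota-Baxter Poisson Lie group if and only if $q$ maps the
Poisson tensor of $\overline G\times G$ to the bivector field \eqref{eq:intro}. In this case
$(G,\pi_B)$ is a Poisson homogeneous space of $\overline G\times G$, for the right action
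$k\cdot(a,b)=q(ka,kb)$.
\end{thm}

\begin{proof}
At $(k,k)$, the right trivialized differential of $q$ is the map $p$ of \eqref{eq:p}. So at
this point $q$ maps the Poisson tensor to $c(k,k)=\Pi_B(k)$, with $c$ as in \eqref{eq:c}.

Let $h\in\Gr(\B)$. Since $q$ is invariant under left translation by $h$, its right
trivialized differential at $h\cdot(k,k)$ is $p\circ\Ad_h^{-1}$. By \eqref{eq:cocycle}, the
image of the Poisson tensor at this point is
\[
h^{-1}\cdot c(h)+\Pi_B(k).
\]
It equals $\Pi_B(k)$ for all $h$ and $k$ if and only if $c$ vanishes on $\Gr(\B)$. This
proves the equivalence. The action is Poisson because the multiplication of
$\overline G\times G$ is Poisson and $q$ is a Poisson submersion.
\end{proof}

\begin{rmk}
In Drinfeld's classification \cite{Dr}, this Poisson homogeneous space corresponds to the
Lagrangian subalgebra $\gr(B)\oplus\gr(B)^0$ of the double of $\overline G\times G$. Here
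$\gr(B)^0=\{(-B^*\xi,\xi+B^*\xi)\}$. Identify that double with $\dd\oplus\dd$ by changing the
sign of the first copy of $\g^*$. The subalgebra then becomes $\gr(\cB)$, which is the double
of the descendent matched pair of \cite{LS}. So the descendent matched pair, although it is
not a Lie bialgebra, is the infinitesimal datum of a Poisson homogeneous space.
\end{rmk}

\section{A nonlinear Adler-Kostant-Symes theorem}\label{sec:aks}

In this section, we construct commuting Hamiltonians for the descendent Poisson structure,
solve their equations of motion, and prove that they are superintegrable.

\subsection{Commuting Hamiltonians and factorization}

Let $M$ be a dressing manifold. A function $f$ on an open subset of $M$ is called {\bf
invariant} if $\rho(\xi)f=0$ for all $\xi\in\g^*$. Equivalently, $\xi_f:=\rho^*df$ takes
values in $\g^*$. By \eqref{eq:rhoG}, the invariant functions on $G$ are the Casimir
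functions of $\pi$. Put
\[
\cN_m=\rho_m\big(B^*(\fl_m\cap\g^*)\big)\subset T_mM .
\]

\begin{pro}\label{pro:N}
Let $m\in M$, and let $C_m\subset T_m^*M$ be the annihilator of $\rho_m(\g^*)$.
\begin{itemize}
\item[\rm(i)] $\pi_B$ vanishes on $C_m\times C_m$.
\item[\rm(ii)] $\pi_B^\sharp\alpha=-\rho_m(B^*\rho^*\alpha)$ for $\alpha\in C_m$, and
$\pi_B^\sharp(C_m)=\cN_m$.
\item[\rm(iii)] A vector $v\in T_mM$ lies in $\cN_m$ if and only if $(v,v)$ lies in
$(\rho_m\oplus\rho_m)(\gr(B^*))$.
\end{itemize}
\end{pro}

\begin{proof}
The map $\rho^*$ identifies $C_m$ with $\fl_m\cap\g^*$. Since $\g^*$ is isotropic and stable
under $\cB$, (i) follows from \eqref{eq:piB}. For $\xi=\rho^*\alpha\in\fl_m\cap\g^*$, we have
\[
\pi_B^\sharp\alpha=\rho_m(\cB\xi)=-\rho_m(\xi+B^*\xi)=-\rho_m(B^*\xi),
\]
which gives (ii). Finally, for $\xi\in\g^*$, the equality $\rho_m(\xi+B^*\xi)=\rho_m(B^*\xi)$
holds if and only if $\xi\in\fl_m$. This gives (iii).
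\end{proof}

Let $G^*$ be the simply connected Lie group of $\g^*$. It acts locally on $M$. Let $\fC$ be
the local Rota-Baxter operator on $G^*$ that integrates $B^*$.

\begin{thm}\label{thm:aks}
Let $(\g,\g^*,B)$ be a Rota-Baxter Lie bialgebra and $M$ a dressing manifold.
\begin{itemize}
\item[\rm(i)] Invariant functions commute for $\pi_B$. In particular, the Casimir functions
of a Poisson Lie group commute for its descendent Poisson structure.
\item[\rm(ii)] The Hamiltonian equation $\dot m=\pi_B^\sharp df$ of an invariant function $f$
has the Lax form
\[
\dot m=-\rho_m\big(B^*\xi_f(m)\big).
\]
\item[\rm(iii)] Put $\xi_0=\xi_f(m_0)$, $u_-(t)=\fC(\exp t\xi_0)$ and
$u_+(t)=\exp(t\xi_0)\,u_-(t)$. For small $t$, the solution starting at $m_0$ is
\[
m(t)=u_+(t)^{-1}\cdot m_0=u_-(t)^{-1}\cdot m_0 .
\]
If $f$, $\fC$ and the action of $G^*$ are globally defined, this holds for all $t$, and the
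flow is complete.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{pro:N}.

Since $\xi_0\in\fl_{m_0}$, the element $\exp t\xi_0$ fixes $m_0$. So the two expressions for
$m(t)$ agree. The curve $(u_+,u_-)$ lies in $\Gr(\fC)$. Hence there is a curve $\eta(t)$ in
$\g^*$ with
\[
u_+^{-1}\dot u_+=\eta+B^*\eta,\qquad u_-^{-1}\dot u_-=B^*\eta .
\]
Differentiating $u_+=\exp(t\xi_0)u_-$ gives $\eta=\Ad_{u_-^{-1}}\xi_0$. As $f$ is invariant
and $\rho^*$ is equivariant, we have $\xi_f(u\cdot m)=\Ad_u\xi_f(m)$ for $u\in G^*$. Thus
$\eta(t)=\xi_f(m(t))$, and
\[
\dot m=-\rho_m(u_-^{-1}\dot u_-)=-\rho_m\big(B^*\xi_f(m)\big).
\]
Under the global assumptions, the same computation is valid for all $t$.
\end{proof}

In the setting of Example \ref{ex:linear}, Theorem \ref{thm:aks} is the classical theorem of
Adler, Kostant and Symes. We now specialize it in three other ways.

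\begin{ex}\label{ex:sts}
Let $(\fa,b,S_0)$ be a quadratic Rota-Baxter Lie algebra. By \cite{LS}, this is the same as a
factorizable Lie bialgebra. Take $\dd=\fa\oplus\fa$ with the form $S_0\oplus(-S_0)$. Let
$\g^*$ be the diagonal, $\g=\gr(b)$ and $\cB=b\oplus b$. By Theorem \ref{thm:LS}, this is a
Rota-Baxter Lie bialgebra.

A Lie group $A$ with Lie algebra $\fa$ is a dressing manifold, with $\rho(x,y)=x^R-y^L$ the
difference of a right and a left invariant vector field. The invariant functions are the
class functions. In terms of right and left gradients, \eqref{eq:piB} becomes
\[
\{f,h\}_B=S_0(b\nabla^Rf,\nabla^Rh)-S_0(b\nabla^Lf,\nabla^Lh).
\]
This is the Sklyanin bracket, and Theorem \ref{thm:aks} is the theorem of \cite{STS2}.
\end{ex}

\begin{ex}
In Example \ref{ex:baxter}, the map
\[
(a,b)\mapsto(b_1,\;a_1^{-1}b_2,\;\dots,\;a_{n-1}^{-1}b_n)
\]
is a Poisson map $\overline G^{\,n}\times G^n\to G^n$, and its fibers are the cosets of
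$\Gr(\B)$. By Theorem \ref{thm:homog}, the substitution $k_i=y_1\cdots y_i$ identifies
$(G^n,\pi_B)$ with the product $(G,\pi)^n$. Theorem \ref{thm:aks} then says that the
functions $f(y_1\cdots y_i)$, for $f$ a Casimir function of $G$ and $1\le i\le n$, commute.
This is the coalgebra construction of \cite{BR}.
\end{ex}

\begin{ex}
In Example \ref{ex:iwasawa}, Theorem \ref{thm:homog} identifies $(G,\pi_B)$ with the product
of the Poisson homogeneous spaces $K\backslash\overline G$ and $AN\backslash G$. Under the map
$g\mapsto(Kg,ANg)$, the Casimir functions of the standard Poisson structure become commuting
functions on this product.

The definition of a Rota-Baxter Lie bialgebra is symmetric, so we may also exchange $\g$ and
$\g^*$. Let $\g^*=\mathfrak{sl}_n(\RR)$ with its standard structure, and let $-B^*$ be the
projection $\xi\mapsto\xi_\fb$ onto the upper triangular matrices along $\mathfrak{so}_n$.
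The double is $\g^*\oplus\g^*$, and $M=SL_n(\RR)$ is a dressing manifold on which $\g^*$ acts
by conjugation. For $f(m)=\frac1k\mathrm{tr}\,m^k$, the element $\xi_f$ is the traceless part
of $m^k$, up to the normalization of $S$. The Hamiltonian equation is the QR flow
$\dot m=[(\xi_f)_\fb,m]$. Its solution is $m(t)=R(t)m_0R(t)^{-1}$ for all $t$, where
$\exp t\xi_0=Q(t)R(t)$ is the QR factorization.
\end{ex}

\subsection{Superintegrability on all symplectic leaves}

In this subsection the ground field is $\CC$. Let $D$ be a linear algebraic group with Lie
algebra $\dd$, let $K\subset D$ be an algebraic subgroup with Lie algebra $\g^*$, and put
$M=D/K$. Then $\pi_B$ is an algebraic Poisson structure on $M$. We make no assumption on $B$.
So the subalgebra $\gr(B^*)$ need not be algebraic, and neither need the leaves of $\pi_B$.

A {\bf logarithmic function} on an irreducible variety is a multivalued function
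\[
\varphi_0+\sum_i\varphi_i\log\psi_i,
\]
where the $\varphi_i$ and $\psi_i$ are rational functions. It is {\bf regular} at a point if
they are all regular there and the $\psi_i$ do not vanish. We use two theorems of Rosenlicht
\cite{Ro1}, see also \cite{PV}, on an algebraic group acting on an irreducible variety.
\begin{itemize}
\item At a general point, the tangent space to the orbit is the common kernel of the
differentials of the rational invariants.
\item If the group is connected and solvable, the rational quotient map has a rational
section.
\end{itemize}

\begin{lem}\label{lem:log}
Let $\h$ be a subalgebra of the Lie algebra of a linear algebraic group, and let $\widehat H$
be the smallest algebraic subgroup whose Lie algebra contains $\h$. Suppose that $\widehat H$
acts on an irreducible variety $W$. Then $W$ has a smooth dense $\widehat H$-stable open
subset, at each point $w$ of which $\h\cdot w$ is the common kernel of the differentials of
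finitely many $\h$-invariant logarithmic functions regular at $w$. If $\h=\Lie\,\widehat H$,
these functions can be chosen rational.
\end{lem}

\begin{proof}
The group $N=[\widehat H,\widehat H]$ has Lie algebra $[\h,\h]$ \cite[Section 7]{Bo}. The
connected commutative group $C=\widehat H/N$ acts on the field $F=\CC(W)^N$. Put $F_0=F^C$.

By the existence of a rational section, $F$ is the function field over $F_0$ of a quotient
group of $C_{F_0}$. Such a group is isomorphic to $\mathbb G_m^a\times\mathbb G_a^b$. Let
$\psi_1,\dots,\psi_a,\varphi_1,\dots,\varphi_b\in F$ be its coordinates. Each element of
$\Lie\,C$ kills $F_0$ and maps the functions $\log\psi_i$ and $\varphi_j$ into $F_0$.

Take generators of $F_0$, together with a basis of those $F_0$-linear combinations of the
$\log\psi_i$ and $\varphi_j$ that are killed by $\h$. At a general point, the common kernel
of their differentials is $\h\cdot w+\Lie(N)\cdot w=\h\cdot w$. Since $\widehat H$ normalizes
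$\h$, the set of points at which the conclusion holds is $\widehat H$-stable. It therefore
contains a stable dense open set. If $\h=\Lie\,\widehat H$, the generators of $F_0$ suffice.
\end{proof}

Following Nekhoroshev \cite{Ne}, a family of commuting functions on a symplectic manifold of
dimension $2n$ is {\bf superintegrable} if, for some $k$, it has $k$ independent members and
$2n-k$ independent common first integrals.

\begin{thm}\label{thm:super}
Let $\Sigma$ be any symplectic leaf of $(M,\pi_B)$. Let $V$ be its Zariski closure, and $W$
the Zariski closure of $K^0\cdot V$. Then the $K^0$-invariant rational functions on $W$
restrict to a superintegrable family on a dense open subset of $\Sigma$. Its Hamiltonian
vector fields span $\cN$. Its first integrals can be chosen to be logarithmic functions on
$V$, and to be rational if $\gr(B^*)$ is algebraic.
\end{thm}

\begin{proof}
The variety $V$ is irreducible. Every nonempty Zariski open subset of $V$ meets $\Sigma$ in a
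dense open subset. Any $K^0$-stable dense open subset of $W$ meets $K^0\cdot V$, hence meets
$V$, hence meets $\Sigma$. In particular the invariant rational functions on $W$ can be
restricted to $\Sigma$.

Let $m$ be a general point of $\Sigma$. The differentials of the invariants span the
annihilator of $\rho_m(\g^*)$ in $T_m^*W$, which is the restriction of $C_m$ to $T_mW$. The
vector $\pi_B^\sharp\alpha$ depends only on the restriction of $\alpha$ to $T_m\Sigma$. So by
Proposition \ref{pro:N}, the invariants commute on $\Sigma$, and their Hamiltonian vectors
span $\cN_m\subset T_m\Sigma$. Exactly $k=\dim\cN_m$ of them are independent on $\Sigma$.

Let $\widehat H\subset K\times K$ be the algebraic hull of $\h=\gr(B^*)$. Let
$W'\subset M\times M$ be the closure of $\widehat H\cdot\{(v,v)\mid v\in V\}$, and apply Lemma
\ref{lem:log} to $W'$. The open subset that it provides is $\widehat H$-stable and dense, so
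it contains $(m,m)$ for general $m\in\Sigma$. Choose $\h$-invariant logarithmic functions
$I_j$ on $W'$, as in the lemma, at such a point $(m,m)$. Put $J_j(v)=I_j(v,v)$ for $v\in V$.

By Proposition \ref{pro:N} (iii), the functions $J_j$ are constant along $\cN$ wherever they
are defined. So they are first integrals of all our Hamiltonians. By the same statement, a
vector $v\in T_m\Sigma$ is killed by all $dJ_j$ only if $v\in\cN_m$. Hence $\dim\Sigma-k$ of
the $J_j$ are independent on $\Sigma$ at $m$, and therefore on a dense open subset.
\end{proof}

\begin{cor}
Let $A$ be a connected complex semisimple Lie group, with the Poisson structure defined by any
factorizable $r$-matrix, for instance any of those classified by Belavin and Drinfeld
\cite{BD}. Then the regular class functions form a superintegrable family on every symplectic
leaf.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:super} to Example \ref{ex:sts}, with $D=A\times A$ and $K$ the
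diagonal. Here $W$ is an irreducible subvariety of $A$ stable under conjugation. Every fiber
of the quotient map $A\to A/\!/A$ consists of finitely many conjugacy classes \cite{St}.
Hence every invariant rational function on $W$ is algebraic over the field generated by the
regular class functions. So the two families span the same Hamiltonian distribution at a
general point of the leaf.
\end{proof}

\section{Drinfeld doubles of Rota-Baxter Poisson Lie groups}\label{sec:double}

In this section, we lift the double of Theorem \ref{thm:LS} to the level of groups. Let $G$,
$G^*$ and $D$ be the simply connected Lie groups of $\g$, $\g^*$ and $\dd$. Let $i:G\to D$
and $j:G^*\to D$ be the natural homomorphisms. We call $G$ {\bf complete} if $D=i(G)j(G^*)$;
this holds when the dressing vector fields are complete \cite{LW}.

For $B=0$, the operators $B$ and $\widetilde B^*=-\id$ are integrable, whereas $\cB$ is
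integrable only if $G$ is complete. So completeness cannot be omitted from part (ii) below.

\begin{thm}\label{thm:double}
Let $(\g,\g^*,B)$ be a Rota-Baxter Lie bialgebra.
\begin{itemize}
\item[\rm(i)] If $\cB$ integrates to $D$, then $B$ and $\widetilde B^*$ integrate to $G$ and
$G^*$, which become Rota-Baxter Poisson Lie groups.
\item[\rm(ii)] Suppose that the ground field is $\CC$ and that $G$ is complete. If $B$ and
$\widetilde B^*$ integrate to $G$ and $G^*$, then $\cB$ integrates to $D$, which becomes a
Rota-Baxter Poisson Lie group.
\end{itemize}
\end{thm}

The proof shows that the determinant $\tau_{\cB}$ is a character. A similar determinant is
used to study completeness of left-symmetric algebras \cite{He}. We first need a lemma. For a
connected complex linear algebraic group $A$, let $A^u$ be the subgroup generated by its
unipotent elements. It is closed, connected and normal, and $A/A^u$ is a torus.

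\begin{lem}\label{lem:unip}
If $A=A_1A_2$ for closed connected subgroups $A_1$ and $A_2$, then
\[
\Lie\,[A,A]\subset\Lie\,A_1^u+\Lie\,A_2^u .
\]
\end{lem}

\begin{proof}
Let $T$ be the quotient of the torus $A_1/A_1^u\times A_2/A_2^u$ by the image of
$\{(c,c^{-1})\mid c\in A_1\cap A_2\}$. Sending $a_1a_2$ to the class of $(a_1,a_2)$ gives a
well defined morphism $A\to T$ that preserves the identity. Any such morphism from a connected
group to a torus is a homomorphism \cite{Ro2}. Its kernel contains $[A,A]$ and equals
$A_1^uA_2^u$. The latter is an orbit of $A_1^u\times A_2^u$, so its tangent space at $e$ is
$\Lie\,A_1^u+\Lie\,A_2^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Write $\tau=\tau_{\cB}$. For $g\in G$, the operator $\id+\cB-\Ad_{i(g)}\cB$ preserves $\g$
and acts there with determinant $\tau_B(\Ad_g)$. On $\dd/\g=\g^*$ it induces
$-B^*+\Ad_g^*(\id+B^*)$, whose transpose is $(\id+B-B\Ad_g)\Ad_g^{-1}$. Since
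\[
\det\big(\id+B(\id-\Ad_g)\big)=\det\big(\id+(\id-\Ad_g)B\big)=\tau_B(\Ad_g),
\]
we obtain the first of the following formulas. The second follows by exchanging $(\g,B)$ and
$(\g^*,\widetilde B^*)$:
\begin{equation}\label{eq:tausq}
\tau(\Ad_{i(g)})=\frac{\tau_B(\Ad_g)^2}{\det\Ad_g},\qquad
\tau(\Ad_{j(u)})=\frac{\tau_{\widetilde B^*}(\Ad_u)^2}{\det\Ad_u}.
\end{equation}
Together with Lemma \ref{lem:tau} and Theorem \ref{thm:diff}, this proves (i).

We prove (ii) in three steps. Let $A$, $A_1$ and $A_2$ be the Zariski closures in $GL(\dd)$
of $\Ad D$, $\Ad\,i(G)$ and $\Ad\,j(G^*)$.

\emph{Step 1: $\tau$ restricts to a character of $A_1$ and of $A_2$.} By \eqref{eq:tausq} and
Lemma \ref{lem:tau}, the function $\phi(g)=\tau(\Ad_{i(g)})$ has no zero on $G$. Fix $x\in\g$.
As $\tau$ is a polynomial, $t\mapsto\phi(g\exp tx)$ is an exponential polynomial, and its
exponents lie in a finite set that depends only on $x$. It has no complex zero. By Hadamard's
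theorem it equals $\phi(g)e^{ct}$, with $c$ in that finite set. The number $c$ depends
continuously on $g$, so it is constant. Thus $d\log\phi$ is left invariant, and $\phi$ is a
character of $G$. By density, $\tau$ is a character of $A_1$. The same argument applies to
$A_2$.

\emph{Step 2: the linear form $\ell(X)=d\tau_{\id}(\ad_X)$ vanishes on $[\dd,\dd]$.} The group
$[A,A]$ has Lie algebra $\ad[\dd,\dd]$ \cite[Section 7]{Bo}. So by completeness,
\[
[A,A]\subset\Ad D\subset A_1A_2 .
\]
Hence $A_1A_2=A_1[A,A]A_2$. This is a closed subgroup containing $\Ad D$, so it equals $A$.
By Step 1, we have $\tau=1$ on $A_1^u$ and on $A_2^u$. Lemma \ref{lem:unip} now shows that
$d\tau_{\id}$ vanishes on $\ad[\dd,\dd]$.

\emph{Step 3: $\tau$ has no zero on $\Ad D$.} By Step 2, the form $\ell$ integrates to a
character $\varepsilon$ of $D$. Let $H$ be the simply connected group of $\gr(\cB)$, acting on
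$D$ as in Lemma \ref{lem:tau}. Both $\tau\circ\Ad$ and $\varepsilon$ are semi-invariant under
$H$. Both have value $1$ and differential $\ell$ at $e$, so they transform by the same
character of $H$. They therefore agree on the open orbit of $e$, and hence on all of $D$.

By Lemma \ref{lem:tau}, the operator $\cB$ integrates to $D$. By Theorem \ref{thm:LS} and
Theorem \ref{thm:diff}, the resulting Rota-Baxter operator is compatible with the Poisson
structure of the double.
\end{proof}

\begin{rmk}
Step 1 is the only place where the proof needs complex groups in an essential way. On a real
group, $\tau_B$ can be nowhere zero without being a character, as happens for the Iwasawa
decomposition. We do not know whether Theorem \ref{thm:double} (ii) holds over $\RR$.
\end{rmk}

\end{document}
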